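\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hhh}{\mathtt{h}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\kkk}{\mathtt{k}}
\newcommand{\fii}{\varphi}
\newcommand{\ualpha}{\overline{\alpha}}
\newcommand{\lalpha}{\underline{\alpha}}
\newcommand{\dd}{\,\mathrm{d}}
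\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\DeclareMathOperator{\dimm}{dim_M}
\DeclareMathOperator{\udimm}{\overline{dim}_M}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{An energy recursion for self-affine sponges with random contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short and elementary proof of the theorem of B\'ar\'any, K\"aenm\"aki, and Rams on the dimension and the Lebesgue measure of self-affine sponges with random contractions. The dimension lower bound and the positivity of the measure both come from one contracting inequality for an energy that scales exactly like the singular value function.
\end{abstract}

\maketitle

\section{Introduction and results} \label{sec:intro}

Let $f_1,\ldots,f_N$ be invertible affine contractions of $\R^d$. By Hutchinson \cite{Hutchinson}, exactly one non-empty compact set $X$ solves the equation
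\begin{equation*}
  X = \bigcup_{i=1}^N f_i(X).
\end{equation*}
It is called a \emph{self-affine set}, and a \emph{self-affine sponge} when the linear parts of the maps are diagonal. Falconer \cite[Theorems 5.3 and 5.4]{Falconer1988} bounded the upper Minkowski dimension of $X$ by a number computed from the linear parts, the \emph{affinity dimension}. He also showed that this number, truncated at $d$, is the Hausdorff dimension of $X$ for almost all translation vectors, provided that the linear parts have norm less than $\frac13$. Solomyak \cite{Solomyak} relaxed the bound to $\frac12$. For an individual sponge in which no two coordinates have the same tuple of absolute contraction ratios, Rapaport \cite[Theorem 1.3]{Rapaport2023} proved the same formula when the coordinate systems are exponentially separated. He has recently replaced this separation by the absence of exact overlaps \cite[Theorem 1.1]{Rapaport2026}.

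Separation becomes unnecessary if the maps are resampled during the construction. Jordan, Pollicott, and Simon \cite[Theorem 1.5]{JPS} showed this for random translations. Random contraction ratios go back to Falconer \cite{Falconer1986}, Graf \cite{Graf}, and Mauldin and Williams \cite{MW}. In the overlapping self-similar case they were studied by Peres, Simon, and Solomyak \cite{PSS} and by Koivusalo \cite[Theorem 2.2]{Koivusalo}. B\'ar\'any, K\"aenm\"aki, and Rams \cite[Theorem 1.2]{BKR} then determined the dimension of sponges with deterministic fixed points and random matrices, under a smoothness assumption on just one ratio in each coordinate. The purpose of this note is to give a simpler proof of their theorem, which we state as Theorem~\ref{thm:main} after describing the model.

\subsection{Preliminaries}
Fix integers $N \ge 2$ and $d \ge 1$, and numbers $0<\lalpha\le\ualpha<1$. Let $\Sigma_n = \{1,\ldots,N\}^n$ and let $\Sigma_* = \bigcup_{n \ge 0}\Sigma_n$ be the tree of \emph{finite words}, rooted at the empty word $\varnothing$. We write $|\iii|$ for the length of a word $\iii$, $\iii|_n$ for its prefix of length $n$, and $\ell^p$ for the letter $\ell$ repeated $p$ times. Lebesgue measure on $\R^d$ is $\LL^d$, and the $k$th coordinate of $x \in \R^d$ is $x^{(k)}$. A probability distribution on $\R$ is \emph{eventually smooth} if one of its convolution powers has a continuous density.

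Let $t_1,\ldots,t_N \in \R^d$ be points such that, for each $k$, the numbers $t_1^{(k)},\ldots,t_N^{(k)}$ are not all equal. To every $\iii \in \Sigma_*$ and $k \in \{1,\ldots,d\}$ attach a random vector $V_\iii^{(k)} = (\alpha_{\iii 1}^{(k)},\ldots,\alpha_{\iii N}^{(k)})$ in $\R^N$, and assume that
\begin{enumerate}[label=(R\arabic*)]
  \item\label{R1} all the vectors $V_\iii^{(k)}$ are independent,
  \item\label{R2} the distribution of $V_\iii^{(k)}$ does not depend on $\iii$,
  \item\label{R3} almost surely, every entry of every $V_\iii^{(k)}$ has modulus in $[\lalpha,\ualpha]$,
  \item\label{R4} each $k$ admits a letter $\ell_k$ for which $\log|\alpha_{\ell_k}^{(k)}|$ has an eventually smooth distribution.
\end{enumerate}
These are the assumptions of \cite{BKR}, except that we allow $d=1$ and have inserted a modulus in \ref{R4}. The entries of a single vector may depend on each other in any way. After discarding a null set, \ref{R3} holds for every realization.

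For a non-empty word $\iii = i_1\cdots i_n$, put
\begin{alignat*}{2}
  A_\iii &= \diag(\alpha_\iii^{(1)},\ldots,\alpha_\iii^{(d)}), \qquad & f_\iii(x) &= t_{i_n} + A_\iii(x-t_{i_n}), \\
  \overline{A}_\iii &= A_{\iii|_1}\cdots A_{\iii|_n}, & \overline{f}_\iii &= f_{\iii|_1}\circ\cdots\circ f_{\iii|_n},
\end{alignat*}
and let $\overline{A}_\varnothing$ and $\overline{f}_\varnothing$ be the identity. With $R = 2\max_i|t_i|/(1-\ualpha)$, the cube $B=[-R,R]^d$ contains every $t_i$ and is mapped into itself by every $f_\iii$. The compact sets
\begin{equation*}
  X_n = \bigcup_{\iii\in\Sigma_n}\overline{f}_\iii(B)
\end{equation*}
therefore decrease. Their intersection $X$ is the \emph{self-affine sponge with random contractions}.

If $Y$ is any object built from the family $(V_\iii^{(k)})_{\iii,k}$, then $Y^\jjj$ denotes the same object built from $(V_{\jjj\iii}^{(k)})_{\iii,k}$, that is, from the subtree rooted at $\jjj$. Let $\FF_q$ be the $\sigma$-algebra generated by the matrices $A_\iii$ with $1 \le |\iii|\le q$. By \ref{R1} and \ref{R2}, the objects $Y^\jjj$, $\jjj\in\Sigma_q$, are independent copies of $Y$, and they are jointly independent of $\FF_q$. We call this the \emph{branching property}. In this notation,
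\begin{equation} \label{eq:self-affine}
  X_{q+n} = \bigcup_{\jjj\in\Sigma_q}\overline{f}_\jjj(X_n^\jjj) \qquad\text{and}\qquad X = \bigcup_{j=1}^N f_j(X^j).
\end{equation}

For an invertible matrix $A=\diag(a_1,\ldots,a_d)$ and a permutation $\sigma$ of $\{1,\ldots,d\}$, define
\begin{equation*}
  \fii_\sigma^s(A) =
  \begin{cases}
    |a_{\sigma(1)}\cdots a_{\sigma(\lfloor s\rfloor)}|\,|a_{\sigma(\lfloor s\rfloor+1)}|^{s-\lfloor s\rfloor}, &\text{if } 0\le s<d, \\
    |\det A|^{s/d}, &\text{if } s\ge d,
  \end{cases}
\end{equation*}
and let $\lambda_\sigma(s) = \sum_{i=1}^N \E\,\fii_\sigma^s(A_i)$. Each $\lambda_\sigma$ is continuous and decreases strictly from $N$ to $0$, so there is a unique $s_0>0$ with
\begin{equation*}
  \max_\sigma\lambda_\sigma(s_0)=1.
\end{equation*}
As $\fii_\sigma^s$ is multiplicative and the matrices along a branch are independent,
\begin{equation} \label{eq:mult}
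  \sum_{\iii\in\Sigma_n}\E\,\fii_\sigma^s(\overline{A}_{\hhh\iii}) = \lambda_\sigma(s)^n\,\E\,\fii_\sigma^s(\overline{A}_\hhh)
\end{equation}
for all $\hhh\in\Sigma_*$ and $n\ge0$.

For $s>0$, the \emph{Hausdorff content} $\HH^s_\infty(K)$ of a compact set $K\subset\R^d$ is the infimum of $\sum_j\diam(U_j)^s$ over all countable covers of $K$ by non-empty bounded open sets $U_j$. If $\HH^s_\infty(K)>0$, then the Hausdorff dimension $\dimh(K)$ is at least $s$. If $\HH^d_\infty(K)>0$, then $\LL^d(K)>0$, because a null set has covers by open cubes of arbitrarily small total volume. Let $N_r(K)$ be the least number of closed cubes of side $r$ that cover $K$. The \emph{upper Minkowski dimension} $\udimm(K)$ is the upper limit of $\log N_r(K)/\log(1/r)$ as $r\downarrow0$, and we write $\dimm(K)$ for the limit when it exists. The lower limit is always at least $\dimh(K)$.

\subsection{Main result and an example}
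We prove \cite[Theorem 1.2]{BKR} in full.

\begin{theorem}[B\'ar\'any, K\"aenm\"aki, and Rams] \label{thm:main}
  Let $X\subset\R^d$ be a self-affine sponge with random contractions. Then, with probability one,
  \begin{equation*}
    \dimh(X)=\dimm(X)=\min\{d,s_0\},
  \end{equation*}
  and, in the case $s_0>d$, also $\LL^d(X)>0$.
\end{theorem}

The proof in \cite{BKR} builds a random measure on infinite words from $L^2$-bounded martingales and proves a conditional transversality estimate for pairs of infinite words. The measure and the positions of the points depend on the same random variables, so they have to be decoupled by truncating the words at a depth chosen according to the scale. The resulting estimate is summed over all common prefixes, once for the dimension and once more for the Lebesgue measure.

We replace these steps by a single recursion. For $0<s\le d$ we use an energy $I$ which is a squared $L^2$-norm in $\lfloor s\rfloor$ coordinates and a Riesz energy in the next one. Unlike the usual $s$-energy, it transforms under diagonal maps by an exact formula. For $s<s_0$ we spread mass over the boxes of the finite stages of the construction and obtain functions $g_n$ of expected integral one such that
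\begin{equation} \label{eq:idea}
  \E I(g_{n+1}) \le \Lambda^{-1}\E I(g_n)+D
\end{equation}
with constants $\Lambda>1$ and $D<\infty$. The first term is the interaction of each subtree with itself, and it is given by scaling. The second is the interaction of distinct subtrees. These are independent, so each can be replaced by its mean, and all we need to know is that the means $\E g_n(x)$ are uniformly bounded. The Cauchy--Schwarz inequality turns \eqref{eq:idea} into $\E\HH^s_\infty(X)>0$. The functions $g_n$ are never required to converge, and the claim on Lebesgue measure is the case $s=d$.

To bound the means we keep one device from \cite[\S3]{BKR}: the passage to a subsystem in which every word contains a fixed block made of the letters $\ell_k$ and of letters with different fixed points. The following variant of \cite[Example 1.3]{BKR} shows what goes wrong without it.

\begin{example}
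  Let $d=1$, $N=3$, $t_1=1$, and $t_2=t_3=0$. Let the ratios $\alpha_{\iii1}$ be independent and uniform on $[\frac13,\frac12]$, and let $\alpha_{\iii2}=\alpha_{\iii3}=\frac12$. The expected ratios add up to $\frac{17}{12}$, so $s_0>1$ and $X$ has positive length almost surely, even though $f_{\iii2}=f_{\iii3}$ for all $\iii$. The natural densities of the full system are
  \begin{equation*}
    \Bigl(\frac{12}{17}\Bigr)^n\sum_{\iii\in\Sigma_n}\one_{\overline{f}_\iii(B)}.
  \end{equation*}
  Their expected integral does not depend on $n$. However, the words in $\{2,3\}^n$ alone contribute $(\frac{24}{17})^n$ on the interval $2^{-n}B$, so their means are not uniformly bounded.
\end{example}

\subsection{Further discussions}
The proof below is self-contained, but besides the subsystem it borrows several known ideas. The upper bound is Falconer's covering argument \cite[Theorem 5.4]{Falconer1988}, on which \cite[Proposition 4.1]{BKR} also rests. Lemma~\ref{lem:energy}(2) adapts the Cauchy--Schwarz proof of the energy method found in M\"orters and Peres \cite[Theorem 4.27]{MP}. The closing zero--one law is the standard one for branching constructions, and it is also used in \cite{Koivusalo,BKR}. Benjamini, Gurel-Gurevich, and Solomyak \cite{BGS} deduced regularity of a stochastically self-similar measure from regularity of its mean by a second moment computation. An inequality of the shape \eqref{eq:idea}, with a contracting diagonal part and a bounded off-diagonal part, underlies Tsujii's work \cite{Tsujii} on fat solenoidal attractors.

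Assumption \ref{R4}, the condition on the fixed points, and the independence of different coordinates enter only through Lemma~\ref{lem:smooth}. Hence Theorem~\ref{thm:main} holds whenever the tuples $(A_{\iii1},\ldots,A_{\iii N})$ of diagonal matrices are independent and identically distributed, \ref{R3} holds, and the conclusion of that lemma is true.

\section{An energy adapted to diagonal maps} \label{sec:energy}

This section is deterministic. Fix $0<s\le d$, put $m=\lfloor s\rfloor$, and abbreviate $\fii=\fii^s_{\mathrm{id}}$. Write the points of $\R^d$ as $(u,v)\in\R^m\times\R^{d-m}$. For Borel functions $g,h\colon\R^d\to[0,\infty)$, define
\begin{equation*}
  I(g,h)=\iiint\frac{g(u,v)\,h(u,w)}{|v^{(1)}-w^{(1)}|^{s-m}}\dd u\dd v\dd w \qquad\text{and}\qquad I(g)=I(g,g).
\end{equation*}
If $m=0$, there is no variable $u$. If $m=d$, there are no variables $v,w$ and no denominator, so that $I(g,h)=\int gh$. The form $I$ is additive, positively homogeneous, and increasing in each argument, and it is unaffected by changing $g$ or $h$ on an $\LL^d$-null set. Since $s-m<1$, it is finite for bounded functions of bounded support.

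If $f$ is an invertible affine map with diagonal linear part $A$, we set
\begin{equation*}
  T_fg=\frac{\fii(A)}{|\det A|}\,g\circ f^{-1}.
\end{equation*}
Thus $T_f$ pushes a density forward by $f$ and multiplies its mass by $\fii(A)$: for every Borel set $E\subseteq\R^d$,
\begin{equation} \label{eq:push}
  \int_E T_fg=\fii(A)\int\one_E(f(x))\,g(x)\dd x.
\end{equation}
The energy is multiplied by the same factor, and it controls the Hausdorff content.

\begin{lemma} \label{lem:energy}
  If $g\ge0$ is a bounded Borel function vanishing outside a compact set $K\subset\R^d$, and $f$ and $A$ are as above, then
  \begin{enumerate}
    \item $I(T_fg)=\fii(A)I(g)$,
    \item $(\int g)^2\le\HH^s_\infty(K)I(g)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Write $A=\diag(a_1,\ldots,a_d)$, $P=|a_1\cdots a_m|$, and $Q=|a_{m+1}\cdots a_d|$. When we change variables by $f$, the variable $u$ gives a factor $P$, each of $v$ and $w$ gives a factor $Q$, and the denominator is multiplied by $\fii(A)/P$. Hence
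  \begin{equation*}
    I(T_fg)=\Bigl(\frac{\fii(A)}{PQ}\Bigr)^2\,PQ^2\,\frac{P}{\fii(A)}\,I(g)=\fii(A)I(g).
  \end{equation*}

  (2) Suppose first that $h\ge0$ vanishes outside a set of diameter $\delta \in (0,\infty)$. The projection of this set to $\R^m$ lies in a cube of side $\delta$, and $|v^{(1)}-w^{(1)}|\le\delta$ whenever $h(u,v)h(u,w)\ne0$. The Cauchy--Schwarz inequality in $u$ therefore gives
  \begin{equation*}
    \Bigl(\int h\Bigr)^2\le\delta^m\int\Bigl(\int h(u,v)\dd v\Bigr)^2\dd u\le\delta^sI(h).
  \end{equation*}
  Now cover $K$ by non-empty bounded open sets $U_j$, and let $h_j$ equal $g$ on $U_j\setminus\bigcup_{i<j}U_i$ and zero elsewhere. Then $g=\sum_jh_j$, and dropping the non-negative cross terms shows that $\sum_jI(h_j)\le I(g)$. By Cauchy--Schwarz again,
  \begin{equation*}
    \Bigl(\int g\Bigr)^2\le\Bigl(\sum_j\diam(U_j)^{s/2}I(h_j)^{1/2}\Bigr)^2\le I(g)\sum_j\diam(U_j)^s.
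  \end{equation*}
  It remains to take the infimum over the covers.
\end{proof}

\section{Random densities over a subsystem} \label{sec:densities}

We first find a word which spreads out every point of $B$. We then build the functions $g_n$ from the words having it as a prefix and prove \eqref{eq:idea}.

\subsection{A smoothing word}
The word below, and the reason why it works, come from \cite[\S3]{BKR}. Here it is only applied to one deterministic point at a time.

\begin{lemma} \label{lem:smooth}
  There are a word $\hhh\in\Sigma_*$ and a constant $C>0$ such that
  \begin{equation*}
    \PP(\overline{f}_{\hhh\iii}(x)\in E)\le C\LL^d(E)
  \end{equation*}
  for all $\iii\in\Sigma_*$, $x\in B$, and Borel sets $E\subseteq\R^d$.
\end{lemma}

\begin{proof}
  Choose $c>0$ and letters $\ell_k'$ with $|t_{\ell_k}^{(k)}-t_{\ell_k'}^{(k)}|\ge2c$ for all $k$. A continuous density of compact support is bounded, and further convolution with a probability measure preserves the bound. We can thus fix $p \in \N$ so large that $2R\ualpha^p\le c$ and the $p$th convolution power of each distribution in \ref{R4} has a bounded density. Let
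  \begin{equation*}
    \hhh=\ell_1^p(\ell_1')^p\cdots\ell_d^p(\ell_d')^p.
  \end{equation*}
  The coordinates of $\overline{f}_{\hhh\iii}(x)$ are independent by \ref{R1}. It is therefore enough to show that each of them has a density bounded uniformly in $\iii$ and $x$.

  Fix $k$, put $\tau=t_{\ell_k}^{(k)}$, and split $\hhh\iii=\jjj\,\ell_k^p\,\kkk$, where $\jjj$ is a prefix of $\hhh$ and $\kkk$ begins with $(\ell_k')^p$. The $p$ maps along the middle block have a common fixed point, so
  \begin{equation*}
    \overline{f}_{\hhh\iii}(x)^{(k)}=F(\tau+\beta(y-\tau)).
  \end{equation*}
  Here $F$ is the action of $\overline{f}_\jjj$ on the $k$th coordinate, $\beta$ is the product of the $p$ ratios along the middle block, and $y$ is the image of $x^{(k)}$ under the maps along the last block. The three blocks use vectors attached to different vertices, so $\beta$ is independent of $(F,y)$.

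  The point $y$ is the image of a point of $[-R,R]$ under $p$ maps fixing $t_{\ell_k'}^{(k)}$. It thus lies within $2R\ualpha^p\le c$ of $t_{\ell_k'}^{(k)}$, and so $|y-\tau|\ge c$. Consequently, the $k$th coordinate has the form $a+b\beta$, where $(a,b)$ is independent of $\beta$ and $|b|\ge c\lalpha^{|\hhh|}$. By the choice of $p$, the variable $\log|\beta|$ has a bounded density. The same is true of $|\beta|$, since $|\beta|\ge\lalpha^p$, and hence of $\beta$. The distribution of $\beta$ depends only on $k$, so conditioning on $(a,b)$ finishes the proof.
\end{proof}

\subsection{The energy recursion}
We keep $s$, $\fii$, and $I$ as in \S\ref{sec:energy}.

\begin{proposition} \label{prop:densities}
  If $0<s\le d$ and $\lambda_{\mathrm{id}}(s)>1$, then there are $q\in\N$ and random bounded Borel functions $g_n\ge0$, $n \ge 0$, such that $g_n$ vanishes outside $X_{nq}$,
  \begin{equation*}
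    \E\int g_n=1, \qquad\text{and}\qquad \sup_n\E I(g_n)<\infty.
  \end{equation*}
\end{proposition}

\begin{proof}
  Take $\hhh$ and $C$ from Lemma~\ref{lem:smooth}, and let $\JJ$ be the set of words of length $q$ that begin with $\hhh$. By \eqref{eq:mult}, we can fix $q>|\hhh|$ so large that
  \begin{equation*}
    \Lambda=\sum_{\jjj\in\JJ}\E\,\fii(\overline{A}_\jjj)>1.
  \end{equation*}
  Writing $T_\jjj$ for $T_f$ with $f=\overline{f}_\jjj$, define
  \begin{equation*}
    g_0=\frac{\one_B}{\LL^d(B)} \qquad\text{and}\qquad g_{n+1}=\frac1\Lambda\sum_{\jjj\in\JJ}T_\jjj g_n^\jjj.
  \end{equation*}
  By induction and \eqref{eq:self-affine}, $g_n(x)$ is a bounded Borel function of $x$ and of finitely many ratios, and it vanishes for $x\notin X_{nq}$.

  We first bound the mean $G_n(x)=\E g_n(x)$, which vanishes outside $B$. By \eqref{eq:push} and the branching property,
  \begin{equation*}
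    \int_EG_{n+1}=\frac1\Lambda\sum_{\jjj\in\JJ}\int_B\E\bigl(\fii(\overline{A}_\jjj)\one_E(\overline{f}_\jjj(x))\bigr)\,G_n(x)\dd x
  \end{equation*}
  for every Borel set $E$. The choice $E=\R^d$ shows inductively that $\E\int g_n=\int G_n=1$. For general $E$, since $\fii(\overline{A}_\jjj)\le1<\Lambda$, Lemma~\ref{lem:smooth} bounds the right-hand side by $N^qC\LL^d(E)$. Hence $G_n\le M\one_B$ almost everywhere for all $n$, where $M=\max\{N^qC,1/\LL^d(B)\}$. As $\overline{f}_\jjj(B)\subseteq B$ and $|\det\overline{A}_\jjj|\ge\lalpha^{qd}$, it follows that for every realization and every $\jjj\in\JJ$,
  \begin{equation} \label{eq:mean}
    T_\jjj G_n\le M\lalpha^{-qd}\one_B \qquad\text{$\LL^d$-almost everywhere.}
  \end{equation}

  Now expand
  \begin{equation*}
    I(g_{n+1})=\frac1{\Lambda^2}\sum_{\iii,\jjj\in\JJ}I(T_\iii g_n^\iii,T_\jjj g_n^\jjj).
  \end{equation*}
  For the diagonal terms, Lemma~\ref{lem:energy}(1) and the branching property give
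  \begin{equation*}
    \sum_{\jjj\in\JJ}\E I(T_\jjj g_n^\jjj)=\sum_{\jjj\in\JJ}\E\bigl(\fii(\overline{A}_\jjj)I(g_n^\jjj)\bigr)=\Lambda\,\E I(g_n).
  \end{equation*}
  Let $\iii\ne\jjj$. Given $\FF_q$, the operators $T_\iii$ and $T_\jjj$ are fixed, while $g_n^\iii$ and $g_n^\jjj$ are independent and have mean $G_n$. By Tonelli's theorem and \eqref{eq:mean},
  \begin{equation*}
    \E\bigl(I(T_\iii g_n^\iii,T_\jjj g_n^\jjj)\,\big|\,\FF_q\bigr)=I(T_\iii G_n,T_\jjj G_n)\le M^2\lalpha^{-2qd}I(\one_B).
  \end{equation*}
  Adding up, we obtain
  \begin{equation*}
    \E I(g_{n+1})\le\Lambda^{-1}\E I(g_n)+D
  \end{equation*}
  with $D=N^{2q}M^2\lalpha^{-2qd}I(\one_B)<\infty$. Thus $\E I(g_n)\le I(g_0)+D/(1-\Lambda^{-1})$ for all $n$.
\end{proof}

\section{Dimension and measure of the random sponge} \label{sec:dimension}

We now prove Theorem~\ref{thm:main}. The upper bound is in \S\ref{sec:upper}, and the two remaining claims are obtained together in \S\ref{sec:lower}.

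\subsection{Dimension upper bound} \label{sec:upper}
One almost surely convergent series controls the covering numbers at all scales.

\begin{proposition} \label{prop:upper}
  Almost surely, $\udimm(X)\le\min\{d,s_0\}$.
\end{proposition}

\begin{proof}
  The bound $d$ is trivial, so it suffices to show that $\udimm(X)\le s$ almost surely for each rational $s$ with $s_0<s<d$. By \eqref{eq:mult}, the series
  \begin{equation*}
    S=\sum_{\iii\in\Sigma_*}\sum_\sigma\fii_\sigma^s(\overline{A}_\iii)
  \end{equation*}
  has expectation $\sum_\sigma\sum_{n\ge0}\lambda_\sigma(s)^n<\infty$, so it is almost surely finite.

  Let $k=\lceil s\rceil$, and let $a_1(\iii)\ge\cdots\ge a_d(\iii)$ be the moduli of the diagonal entries of $\overline{A}_\iii$. Given $0<r<1$, stop each branch of the tree at the first word $\iii$ with $a_k(\iii)\le r$. By \ref{R3}, the stopped words have bounded length and satisfy $a_k(\iii)>\lalpha r$. Their boxes $\overline{f}_\iii(B)$ cover $X$. Such a box has sides $2Ra_j(\iii)$, so the number of cubes of side $2Rr$ needed to cover it is at most
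  \begin{equation*}
    \prod_{j<k}\Bigl\lceil\frac{a_j(\iii)}{r}\Bigr\rceil\le2^d\prod_{j<k}\frac{a_j(\iii)}{a_k(\iii)}=2^d\,\frac{\fii_\sigma^s(\overline{A}_\iii)}{a_k(\iii)^s}\le2^d(\lalpha r)^{-s}\fii_\sigma^s(\overline{A}_\iii),
  \end{equation*}
  where $\sigma$ orders the entries of $\overline{A}_\iii$ by decreasing modulus. Summing over the stopped words gives $N_{2Rr}(X)\le2^d(\lalpha r)^{-s}S$ for all $0<r<1$, and the claim follows.
\end{proof}

\subsection{Dimension lower bound and positive Lebesgue measure} \label{sec:lower}
Note that the value $s=d$ is allowed in the next statement.

\begin{proposition} \label{prop:lower}
  If $0<s\le d$ and $s<s_0$, then $\HH^s_\infty(X)>0$ almost surely.
\end{proposition}

\begin{proof}
  Since $s<s_0$, we have $\lambda_\sigma(s)>1$ for some $\sigma$. After relabelling the coordinates, we may assume that $\sigma$ is the identity. Let $q$ and $g_n$ be as in Proposition~\ref{prop:densities}.

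  The content is defined by open covers, so $\HH^s_\infty(X_n)$ is an upper semicontinuous function of the finitely many ratios that determine $X_n$. In particular, it is measurable. By compactness, an open cover of $X$ also covers $X_n$ for all large $n$, and hence $\HH^s_\infty(X_n)\downarrow\HH^s_\infty(X)$. Lemma~\ref{lem:energy}(2) and the Cauchy--Schwarz inequality give
  \begin{equation*}
    1=\Bigl(\E\int g_n\Bigr)^2\le\Bigl(\E\sqrt{\HH^s_\infty(X_{nq})I(g_n)}\Bigr)^2\le\E\HH^s_\infty(X_{nq})\cdot\E I(g_n).
  \end{equation*}
  The last factor is bounded in $n$, and all the contents are at most $\HH^s_\infty(B)<\infty$. By dominated convergence, $\E\HH^s_\infty(X)>0$.

  Thus $\varrho=\PP(\HH^s_\infty(X)=0)$ is less than one. If $X$ has zero content, then by \eqref{eq:self-affine} so does each of the sets $X^j\subseteq f_j^{-1}(X)$, $j\in\{1,\ldots,N\}$. These are independent copies of $X$, so $\varrho\le\varrho^N$. As $N\ge2$, this forces $\varrho=0$.
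\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Applying Proposition~\ref{prop:lower} to all rational $s$ with $0<s<\min\{d,s_0\}$, we get $\dimh(X)\ge\min\{d,s_0\}$ almost surely. Together with Proposition~\ref{prop:upper}, this is the dimension formula. If $s_0>d$, then Proposition~\ref{prop:lower} with $s=d$ gives $\HH^d_\infty(X)>0$, and therefore $\LL^d(X)>0$, almost surely.
\end{proof}

\end{document}
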